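\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setenumerate{label={\normalfont(\textit{\roman*})},wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}
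\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ret}{\operatorname{Ret}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\subset}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Units, congruence subgroups, and generalised polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which groups of integer matrices are zero sets of generalised polynomials. Among the groups that have no character with image of rank one, we prove that these are exactly the congruence subgroups of algebraic groups. This excludes thin subgroups of semisimple groups, non-congruence subgroups, and many groups of algebraic units. We also show that the same classification for all groups is equivalent to a prediction of Byszewski and Konieczny about the powers of a single unit.
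\end{abstract}

\maketitle

\section{Introduction}

A generalised polynomial is a function that can be written using variables, real constants, sums, products and the floor function. The zero set in $\ZZ^m$ of such a function is called a \emph{generalised polynomial set}. Any set given by polynomial equations and congruences is of this kind. The floor function allows much more, since it can express diophantine inequalities. For example, for every real $\alpha$ the set
\[
 \{ n\in\ZZ \mid |n|\cdot\|n\alpha\|_{\RR/\ZZ}<1/2\}
\]
is generalised polynomial. So are the set of Fibonacci numbers and every set $\{n_i\}\subset\NN$ with $\liminf \log n_{i+1}/\log n_i>1$ \cite{BK18}.

Byszewski and Konieczny \cite{BK23} extended the notion to number fields, by taking coordinates in a basis. They found that the examples coming from linear recurrences are explained by multiplicative groups.

\begin{theorem}[\cite{BK23}]\label{thm:BK}
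Let $K$ be a number field. Every subgroup of finite index in $\cO_K^*$ is a generalised polynomial subset of $K$. So is $\{\beta^i\mid i\in\NN_0\}$ if $K=\QQ(\beta)$ and $\beta$ is either a Salem number, or a Pisot unit with $\cO_K^*$ of rank $1$.
\end{theorem}

They expect that essentially no other $\beta$ has a generalised polynomial set of powers, and they reduce the corresponding question on linear recurrent sequences to this one. Negative results for such sparse sets are rare. Sparse generalised polynomial sets contain no translates of IP sets \cite{BK18} and have polynomial subword complexity \cite{AK}, but neither criterion applies to sets of powers. Konieczny \cite{Kon} proved that the powers of an integer $k\geq2$ do not form a generalised polynomial set. We know of no published result of this kind for groups of units.

The groups in Theorem \ref{thm:BK} are generalised polynomial for a common reason. Let $\Gamma$ be a subgroup of $\GL_d(\ZZ)$ with Zariski closure $\bG$; groups of units are included through their action on $\cO_K\cong\ZZ^d$. Call $\Gamma$ a \emph{congruence group} if, for some $q\in\NN$, it contains
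\[
 \bG(q)=\{g\in\bG(\ZZ)\mid g\equiv I \bmod q\}.
\]
A congruence group is defined by polynomial equations and congruences, so it is generalised polynomial. By a theorem of Chevalley, the sets in Theorem \ref{thm:BK} generate congruence groups. The underlying question is therefore whether the floor function can define any group that equations and congruences cannot.

Our main result answers this question for a large class of groups, commutative or not. We call $\Gamma$ \emph{lacunary} if there is an algebraic character $\chi\colon\bG^\circ\to\CC^*$ such that $\chi(\Gamma\cap\bG^\circ)$ has rank exactly $1$.

\begin{alphatheorem}\label{thm:main}
A non-lacunary subgroup of $\GL_d(\ZZ)$ is a generalised polynomial set if and only if it is a congruence group.
\end{alphatheorem}

The group need not be finitely generated, and the generalised polynomial may have arbitrary real coefficients. The hypothesis is automatic if $\bG^\circ$ has no nontrivial characters, for instance if it is semisimple. Thus no thin subgroup of a semisimple group (see \cite{KLLR}) is generalised polynomial, and neither is any non-congruence subgroup of finite index in $\SL_2(\ZZ)$.

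For number fields, we obtain a converse to the first part of Theorem \ref{thm:BK}. It extends to the corresponding sets of integers.

\begin{alphatheorem}\label{thm:units}
Let $K$ be a number field. Suppose that $K$ has prime degree, or that the Galois group of its normal closure acts doubly transitively on the embeddings of $K$. Let $\Gamma\subset\cO_K^*$ be a subgroup of infinite index and of rank at least $2$. Then $\Gamma$ is not a generalised polynomial subset of $K$. Moreover, for every nonzero $\xi\in\cO_K$, the set $\{\Tr_{K/\QQ}(\xi\gamma)\mid\gamma\in\Gamma\}$ is not a generalised polynomial subset of $\ZZ$.
\end{alphatheorem}

We next turn to lacunary groups. For a unit $\beta$, let $r(\beta)$ be the rank of the group of units of $\QQ(\beta)$ that lie in the Zariski closure of $\langle\beta\rangle$. It equals $1$ if $\beta$ is a Salem number, and it equals the rank of $\cO_{\QQ(\beta)}^*$ if $\beta$ is a Pisot unit. For units, the expectation of Byszewski and Konieczny can thus be put in the precise form (\textit{ii}) below. We show that it is the only missing part of the classification.

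\begin{alphatheorem}\label{thm:reduction}
The following statements are equivalent.
\begin{enumerate}
\item For every $d$, every generalised polynomial subgroup of $\GL_d(\ZZ)$ is a congruence group.
\item If $\beta$ is a unit, not a root of unity, and $\{\beta^i\mid i\in\NN_0\}$ is a generalised polynomial subset of $\QQ(\beta)$, then $r(\beta)=1$.
\end{enumerate}
\end{alphatheorem}

We do not prove (\textit{ii}). Our results classify the generalised polynomial subgroups of $\GL_2(\ZZ)$ completely, and in $\GL_3(\ZZ)$ they leave only the following case (see Remark \ref{rem:small}).

\begin{question}
Can the powers of a totally real cubic unit form a generalised polynomial set?
\end{question}

The method also applies to orbits of semigroups, and shows that their directions cannot be confined to a fractal.

\begin{alphatheorem}\label{thm:orbits}
Let $\Sigma\subset\GL_d(\ZZ)$ be a semigroup with Zariski closure $\bG$, where $\bG^\circ$ is semisimple. Let $E\subset\ZZ^d\setminus\{0\}$ be a generalised polynomial set that contains an orbit $\Sigma v$. Then the closure of the image of $E$ in $\mathbb{P}^{d-1}(\RR)$ contains a nonempty relatively open subset of some $\bG(\RR)$-orbit.
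\end{alphatheorem}

For example, fix $A\geq2$. The coprime pairs $(p,q)\in\NN^2$ with $p/q=[0;a_1,\ldots,a_n]$ and all $a_i\leq A$ form an orbit of a semigroup with $\bG^\circ=\SL_2$. Their slopes are nowhere dense, so they do not form a generalised polynomial set. Neither does the orbit of a Descartes quadruple under the Apollonian group.

The proofs begin with the idea of Bergelson and Leibman \cite{BL} of representing a generalised polynomial on a nilmanifold. From \cite{Kon} we take the ideas of letting multiplication act on such a model, of passing to a uniformly recurrent point, and of taking limits of semialgebraic conditions. The difficulty is that these conditions need not be open. We show that the returns of a suitable point are Zariski dense in an algebraic group $\bH$. On $\bH$, a suitable limit of the conditions holds on an open set that is invariant under a prescribed subgroup (Proposition \ref{prop:open}). The theorems of Ratner and of Berend and Wang then supply integer points in this open set.

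Section \ref{sec:prelim} contains preliminaries and the dynamical model, and Section \ref{sec:returns} constructs the open set. In Section \ref{sec:unip} we treat the semisimple and unipotent parts of $\bG$ (Theorem \ref{thm:G1}) and prove Theorem \ref{thm:orbits}. In Section \ref{sec:tori} we treat tori and prove Theorem \ref{thm:units}. Theorems \ref{thm:main} and \ref{thm:reduction} are deduced in Section \ref{sec:groups}.

\subsection*{Notation}
We write $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$. Bold letters denote linear algebraic groups over $\QQ$, each with a fixed embedding in a general linear group. A superscript $\circ$ denotes the identity component, taken in the usual topology for groups of real points. Characters are algebraic and defined over $\CC$. For vectors in a real vector space, $w_n\rightsquigarrow w$ means that $w\neq0$ and $c_nw_n\to w$ for some real numbers $c_n>0$.

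\section{Generalised polynomial sets of matrices}\label{sec:prelim}

The characteristic function of a generalised polynomial set is a generalised polynomial \cite[Prop.\ 2.1]{BK23}. Hence these sets are closed under Boolean operations and under preimages by polynomial maps with rational coefficients.

\subsection{Congruence subgroups}
We use the following standard facts; see \cite{PR}, and \cite{Che} for tori.
\begin{itemize}
\item[(A1)] Let $\varphi\colon\bG\to\bG'$ be a homomorphism over $\QQ$. For every $q$ there is $q'$ with $\varphi(\bG(q'))\subset\bG'(q)$. If $\varphi$ is surjective, then $\varphi(\bG(\ZZ))$ is commensurable with $\bG'(\ZZ)$.
\item[(A2)] If $\bG$ is a torus or is unipotent, then every subgroup of finite index in $\bG(\ZZ)$ contains some $\bG(q)$.
\item[(A3)] A connected group has a Levi decomposition $\bG=\bR\rtimes\bS\bT$ over $\QQ$. Here $\bR$ is unipotent, $\bS$ is connected and semisimple, and $\bT$ is a torus commuting with $\bS$. The subgroup $\bG^1=\bR\rtimes\bS$ is normal, and $\bT\to\bG/\bG^1$ is an isogeny.
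\end{itemize}

The Zariski closure $\bG$ of a nonempty semigroup $\Sigma\subset\GL_d(\ZZ)$ is a group. Call $P\subset\Sigma$ \emph{syndetic} if $\Sigma\subset F^{-1}P$ for some finite $F\subset\Sigma$. If $\bG$ is connected, then syndetic sets are Zariski dense. If $\Delta$ has finite index in $\bG(\ZZ)$, then $\Sigma\cap\Delta$ is syndetic, because the image of $\Sigma$ in a finite group is a subgroup. By (A1), we have $\bG(q)\subset\bG^\circ$ for suitable $q$. Replacing $\Sigma$ with $\Sigma\cap\bG(q)$, we can therefore arrange that $\bG$ is connected and $\Sigma\subset\bG(3)$.

The next lemma is well known, and we recall its proof.

\begin{lemma}\label{lem:component}
If $\bS$ is connected and semisimple, then $\bS(q)\subset\bS(\RR)^\circ$ for some $q$.
\end{lemma}
\begin{proof}
Let $\tilde\bS$ be the simply connected cover of $\bS$. The group $\tilde\bS(\RR)$ is connected. As $\bS(\ZZ)$ is finitely generated, its full preimage in $\tilde\bS(\CC)$ lies in $\tilde\bS(F)$ for some Galois number field $F$. By Chebotarev's theorem, some prime of $F$ has decomposition group generated by complex conjugation. Let $p$ be the rational prime below it. The image of $\tilde\bS(\QQ_p)$ is open in $\bS(\QQ_p)$, so it contains $\bS(p^k)$ for some $k$. Each element of $\bS(p^k)$ then has a preimage with coordinates in $F\cap\QQ_p$, and such a preimage is real.
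\end{proof}

\subsection{A dynamical model}
Suppose that $\GL_d$ acts by automorphisms on a unipotent group $\bN$. Put $N=\bN(\RR)$ and $\Lambda=\bN(\ZZ)$, so that $\Lambda\backslash N$ is compact. The group $\bN\rtimes\GL_d$ acts on the variety $\bN$ by $(ng)\cdot y=ngyg^{-1}$. We write $\pi$ for its projection to $\GL_d$. The following is an equivariant form of the representation in \cite{BL}.

\begin{lemma}\label{lem:model}
Let $E$ be a generalised polynomial set of integer $d\times d$ matrices. There exist a group $\bN$ as above, with $(\bN\rtimes\GL_d)(\ZZ)=\Lambda\rtimes\GL_d(\ZZ)$, a point $x\in N$, and a set $D\subset N$ such that:
\begin{enumerate}
\item for $a\in\Lambda\rtimes\GL_d(\ZZ)$, we have $\pi(a)\in E$ if and only if $a\cdot x\in D$;
\item on each bounded subset of $N$, membership in $D$ is determined by the signs of finitely many real polynomials.
\end{enumerate}
\end{lemma}
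\begin{proof}
List the occurrences of the floor function in a formula for $1_E$, starting with the innermost. This gives real polynomials $Q_j(t,r_1,\ldots,r_{j-1})$, $1\leq j\leq k$, with the following property. If $t$ is an integer matrix and we define recursively $r_j=\lfloor Q_j\rfloor$, then $Q_k=(1-1_E(t))/2$. Put
\[
 \phi(t,r)=(t,r_1-Q_1,\ldots,r_k-Q_k),\qquad C=(-1,0]^{k-1}\times\{0\}.
\]
Then $t\in E$ if and only if $\phi^{-1}(\{t\}\times C)$ contains an integer point.

Give the entries of $t$ weight $1$, and give $r_j$ a positive integer weight $w_j$ that is at least the weighted degree of $Q_j$. Let $\bN$ be the group of maps
\[
 (t,r)\mapsto\bigl(t,\ r_1+R_1(t),\ \ldots,\ r_k+R_k(t,r_1,\ldots,r_{k-1})\bigr),
\]
where $R_j$ is a polynomial of weighted degree at most $w_j$. It is normalised by $\GL_d$, acting by $g(t,r)=(tg^{-1},r)$. The semidirect product acts faithfully on the polynomials of weighted degree at most $\max_j w_j$. In the lexicographically ordered basis of monomials, $\bN$ is unitriangular, $\Lambda$ consists of the maps with integer coefficients, and the integer points are as stated.

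Let $x=\phi^{-1}$, and let $D$ be the set of $y\in N$ such that $y(\{I\}\times C)$ contains an integer point. We have $\Lambda D=D$ and $gxg^{-1}(\{I\}\times C)=gx(\{g\}\times C)$, which proves (\textit{i}). If $y$ stays in a bounded set, only finitely many integer points $p$ can occur. Each condition $y^{-1}(p)\in\{I\}\times C$ is a system of polynomial equations and inequalities in $y$. This proves (\textit{ii}).
\end{proof}

From now on we write $ay$ for $a\cdot y$.

\section{Groups of returns}\label{sec:returns}

In this section, $\Sigma\subset\GL_d(\ZZ)$ is a semigroup with connected Zariski closure $\bG$, and $E$ is a generalised polynomial set containing $\Sigma$. Fix a model as in Lemma \ref{lem:model} and put $\tilde\Sigma=\Lambda\rtimes\Sigma$. The closure of the $\Sigma$-orbit of $x$ in $\Lambda\backslash N$ contains a minimal nonempty closed $\Sigma$-invariant set. Let $Y\subset N$ be its preimage. For $y\in Y$ and an open neighbourhood $U$ of $y$ in $N$, put
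\[
 \Ret(y,U)=\{a\in\tilde\Sigma\mid ay\in U\}.
\]
By minimality and compactness, $\pi(\Ret(y,U))$ is syndetic in $\Sigma$.

\begin{lemma}\label{lem:returns}
There exist $y\in Y$ and a connected $\QQ$-subgroup $\bH\subset\bN\rtimes\bG$ with $\pi(\bH)=\bG$ such that the following holds. Put $\bM=\bH\cap\bN$, $M=\bM(\RR)$ and $\Sigma_{\bH}=\tilde\Sigma\cap\bH$.
\begin{enumerate}
\item If $z$ lies in the closure of $\Sigma_{\bH}y$ and $U$ is a small enough neighbourhood of $z$, then $\Ret(z,U)$ is a Zariski dense subset of $\bH$.
\item The image of $\Sigma_{\bH}y$ in $M\backslash N$ is relatively compact.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in Y$. As $U$ shrinks, the Zariski closures of the sets $\Ret(y,U)$ stabilise at a variety $\bH_y$ defined over $\QQ$. For $a\in\Ret(y,U)$ we have $a\Ret(y,a^{-1}U)\subset\Ret(y,U)$. It follows that $\bH_y\bH_y\subset\bH_y$, so $\bH_y$ is a group. Its image under $\pi$ contains a syndetic set, and hence equals $\bG$. The kernel is unipotent, so $\bH_y$ is connected.

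Choose $y\in Y$ with $\dim\bH_y$ minimal, and put $\bH=\bH_y$. Fix a bounded open neighbourhood $U_0$ of $y$ with $\Ret(y,U_0)\subset\bH$.

To prove (\textit{i}), let $z=\lim h_ky$ with $h_k\in\Sigma_{\bH}$. Then $z\in Y$, so there is $b\in\tilde\Sigma$ with $bz\in U_0$. For large $k$ we have $bh_k\in\Ret(y,U_0)$, and hence $b\in\bH$. If $a\in\Ret(z,b^{-1}U_0)$, then likewise $bah_k\in\Ret(y,U_0)$ for large $k$, and hence $a\in\bH$. Thus $\bH_z\subset\bH$, and equality holds by the choice of $y$.

To prove (\textit{ii}), note that $\bG\cong\bH/\bM$ acts on $\bM\backslash\bN$. Write $\Sigma\subset F^{-1}\pi(\Ret(y,U_0))$ with $F$ finite. The image of $\Sigma_{\bH}y$ is then covered by the translates of the image of $U_0$ under the elements of $F^{-1}$.
\end{proof}

We say that a closed connected subgroup $B\subset\bG(\RR)$ is \emph{attracting} for $\Sigma$ if it has the following property. Let $\Delta\subset\bG(\ZZ)$ be a subgroup of finite index, and let $w_1,\ldots,w_s$ be nonzero vectors in real algebraic representations of $\bG$. Then there is a sequence $\tau_n\in\Sigma\cap\Delta$ such that for every $i$ we have $\tau_nw_i\rightsquigarrow w_i^+$, where the ray $\RR_{>0}w_i^+$ is preserved by $B$.

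\begin{proposition}\label{prop:open}
Let $\bH$ be as in Lemma \ref{lem:returns}, let $B$ be attracting for $\Sigma$, and let $v\in\RR^d$ be nonzero. There exist a point $z$ as in Lemma \ref{lem:returns}(\textit{i}), an open neighbourhood $\Omega$ of the identity in $\bH(\RR)$, and elements $\sigma_0,\sigma_1,\ldots\in\Sigma$ such that:
\begin{enumerate}
\item $\pi$ maps $\tilde B=\{b\in\bH(\RR)\mid \pi(b)\in B,\ bz=z\}$ isomorphically onto $B$, and $\Omega\tilde B=\Omega$;
\item if $a\in\Omega\cap\bH(\ZZ)$, then $\sigma_0\pi(a)\sigma_n\in E$ for all large $n$;
\item $\sigma_nv\rightsquigarrow\eta$, where the ray $\RR_{>0}\eta$ is preserved by $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first choose coordinates. Since $\bN$ is unipotent, the quotient $\bM\backslash\bN$ is an affine space, and the quotient map $p\mapsto\bar p$ has a polynomial section $s$. Write $p=\mu(p)s(\bar p)$, where $\mu\colon\bN\to\bM$ is polynomial. We also embed the affine $\bG$-variety $\bM\backslash\bN$ equivariantly in a representation $W_0$ of $\bG$.

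The group $\Delta=\pi(\bH(\ZZ))$ has finite index in $\bG(\ZZ)$, and $\bM(\ZZ)$ is cocompact in $M$. By Lemma \ref{lem:returns}(\textit{ii}), there is therefore a compact set $X_0\subset N$ such that every element of $\Sigma\cap\Delta$ has a lift $h\in\Sigma_{\bH}$ with $hy\in X_0$. Let $X$ be a bounded open set containing $X_0$. Let $P_i$ be finitely many polynomials whose signs determine $D$ on $X$.

For $p\in N$, define regular functions on $\bM\times\bG$ by
\[
 F_{i,p}(m,g)=P_i\bigl(m\,s(g\bar p)\bigr).
\]
As $p$ varies, they span a finite-dimensional space on which $\bG$ acts by right translation in $g$. For $a\in\bH(\RR)$ we have
\begin{equation}\label{eq:F}
 F_{i,ap}=\pi(a)F_{i,p},\qquad P_i(ap)=F_{i,p}\bigl(\mu(ap),\pi(a)\bigr).
\end{equation}

Choose $c_k\in\tilde\Sigma$ such that $x_k=c_kx\to y$. Passing to a subsequence, we may assume that $\pi(c_k)v\rightsquigarrow v'$, and that for each $i$ either $F_{i,x_k}\rightsquigarrow F_i$, or $F_{i,x_k}=0$ for all $k$. In the second case $P_i$ vanishes on all the orbits $\bH(\RR)x_k$. We will evaluate $P_i$ only on these orbits, so we discard such indices $i$.

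Apply the definition of an attracting subgroup to the vectors $F_i$, $v'$ and $(\bar y,1)\in W_0\oplus\RR$. Lift the resulting elements $\tau_n$ to $h_n\in\Sigma_{\bH}$ with $h_ny\in X_0$. Passing to a subsequence, we may assume that $h_ny\to z$. The ray through $(\bar z,1)$ is preserved by $B$, so $B$ fixes $\bar z$. The map $\bH(\RR)\to\bG(\RR)$ is onto, because $\bM$ is unipotent, and $M$ acts simply transitively on the fibre over $\bar z$. Hence $\pi\colon\tilde B\to B$ is an isomorphism.

For $n\geq1$ put $z_n=h_nx_{k(n)}$ and $\sigma_n=\tau_n\pi(c_{k(n)})$. If $k(n)$ grows fast enough, then
\[
 z_n\to z,\qquad F_{i,z_n}\rightsquigarrow F_i^+,\qquad \sigma_nv\rightsquigarrow\eta,
\]
where the rays through $F_i^+$ and $\eta$ are preserved by $B$. This gives (\textit{iii}).

Consider the regular functions
\[
 \Phi_i(a)=F_i^+\bigl(\mu(az),\pi(a)\bigr)
\]
on $\bH$. They are nonzero, since $a\mapsto(\mu(az),\pi(a))$ maps $\bH(\RR)$ onto $M\times\bG(\RR)$. For $b\in\tilde B$, the number $\Phi_i(ab)$ is a positive multiple of $\Phi_i(a)$. By \eqref{eq:F}, if $\Phi_i(a)\neq0$, then $P_i(az_n)$ has the sign of $\Phi_i(a)$ for all large $n$.

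By Lemma \ref{lem:returns}(\textit{i}), there is $a_0\in\Sigma_{\bH}$ such that $a_0z\in X$ and $\Phi_i(a_0)\neq0$ for all $i$. Put $\sigma_0=\pi(a_0)$ and
\[
 \Omega=\{a\in\bH(\RR)\mid a_0az\in X,\ \Phi_i(a_0a)\Phi_i(a_0)>0\text{ for all }i\}.
\]
This is an open neighbourhood of the identity with $\Omega\tilde B=\Omega$, which completes (\textit{i}).

Finally, let $a\in\Omega\cap\bH(\ZZ)$. For large $n$, the points $a_0az_n$ and $a_0z_n$ lie in $X$, and each $P_i$ has the same sign at both. The second point lies in $D$, because $\sigma_0\sigma_n\in\Sigma\subset E$. So does the first, which means that $\sigma_0\pi(a)\sigma_n\in E$.
\end{proof}

\section{Semisimple and unipotent groups}\label{sec:unip}

In this section we use unipotent attracting subgroups. Let $\Sigma\subset\bG(3)$ be a Zariski dense semigroup in a connected group $\bG=\bR\rtimes\bS\bT$ with Lie algebra $\fg$. For $\gamma\in\Sigma$, let $\gamma_u$ be its unipotent part, and let $\fg_\lambda\subset\fg_\CC$ be the generalised eigenspaces of $\Ad\gamma$. The space
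\[
 \mathfrak b_\gamma=\RR\log\gamma_u+\Bigl(\fg_\RR\cap\bigoplus_{|\lambda|>1}\fg_\lambda\Bigr)
\]
is a Lie algebra. It consists of nilpotent matrices, as one sees by filtering $\CC^d$ according to the moduli of the eigenvalues of $\gamma$. Put $B_\gamma=\exp\mathfrak b_\gamma$, and let $\bL_\gamma$ be the smallest $\QQ$-subgroup of $\bG$ that contains $B_\gamma$.

\begin{lemma}\label{lem:Bgamma}
Let $\gamma\in\Sigma$.
\begin{enumerate}
\item The group $B_\gamma$ is attracting for $\Sigma$.
\item The complex Lie algebra of $\bL_\gamma$ contains $\fg_\lambda$ for every $\lambda\neq1$.
\item If the image of $\gamma$ in $\bG/\bR$ is regular semisimple, then $\bS\subset\bL_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\textit{i}), let $\Delta$ and $w_1,\ldots,w_s$ be given. Replacing $\gamma$ with a positive power does not change $B_\gamma$, so we may assume that $\gamma\in\Delta$. Let $W_i$ be the span of $\bG(\RR)w_i$. Along a subsequence, $\gamma^n|_{W_i}\rightsquigarrow\ell_i$ for all $i$. On $W_i$ we have $\|Z\gamma^n\|=o(\|\gamma^n\|)$ for every $Z\in\mathfrak b_\gamma$. For $Z=\log\gamma_u$ this follows from the Jordan form. For $Z$ in the second summand it follows from $Z\gamma^n=\gamma^n\Ad(\gamma^{-n})Z$. Hence $B_\gamma$ fixes the image of $\ell_i$ pointwise. By Zariski density, there is $\sigma\in\Sigma\cap\Delta$ with $\ell_i\sigma w_i\neq0$ for all $i$. Take $\tau_n=\gamma^n\sigma$ along the subsequence.

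For (\textit{ii}), note that every eigenvalue $\lambda$ of $\Ad\gamma$ is an algebraic integer congruent to $1$ modulo $3$. If $\lambda\neq1$, it is not a root of unity, so by Kronecker's theorem it has a conjugate of modulus greater than $1$. It remains to use that the Lie algebra of $\bL_\gamma$ is defined over $\QQ$.

For (\textit{iii}), let $\mathfrak j$ be the subalgebra generated by the $\fg_\lambda$ with $\lambda\neq1$. It is normalised by $\fg_1$, so it is an ideal. The algebra $\fg_1$ is solvable, since its image in the Lie algebra of $\bG/\bR$ is a Cartan subalgebra. Thus $\fg_\CC/\mathfrak j$ is solvable, and $\mathfrak j$ contains the Lie algebra of $\bS$.
\end{proof}

We need two results from homogeneous dynamics. The first is Ratner's orbit closure theorem, with Shah's description of the resulting group. The second is the Mautner phenomenon.

\begin{theorem}[{\cite{Rat}, \cite[Prop.\ 3.2]{Sha}}]\label{thm:Ratner}
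Let $B\subset\SL_n(\RR)$ be a closed connected group of unipotent matrices, and let $\bL$ be the smallest $\QQ$-subgroup containing it. Put $L=\bL(\RR)^\circ$ and $\Delta=L\cap\SL_n(\ZZ)$. Then $\Delta$ is a lattice in $L$, and $\Delta B$ is dense in $L$.
\end{theorem}

\begin{theorem}[\cite{Moo}]\label{thm:Mautner}
In a continuous unitary representation of a connected Lie group, a vector fixed by an $\Ad$-unipotent one-parameter subgroup is fixed by the normal closure of that subgroup.
\end{theorem}

\begin{lemma}\label{lem:generate}
In the notation of Theorem \ref{thm:Ratner}, let $\Omega\subset L$ be an open neighbourhood of the identity with $\Omega B=\Omega$. Then $\Delta\cap\Omega$ generates $\Delta$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the group generated by $\Delta\cap\Omega$, and put $\Omega'=\Theta\Omega$. Then $\Omega'\cap\Delta=\Theta$. For $\delta\in\Delta$, the set $\delta\Omega'\cap\Omega'$ is open and right $B$-invariant. If it is nonempty, it meets $\Delta$ by Theorem \ref{thm:Ratner}, so $\delta\Theta$ meets $\Theta$. Thus
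\begin{equation}\label{eq:disjoint}
 \delta\Omega'\cap\Omega'=\emptyset\quad\text{for all }\delta\in\Delta\setminus\Theta.
\end{equation}
In particular, $\Theta\backslash\Omega'$ injects into $\Delta\backslash L$ and so has finite measure. Hence $1_{\Omega'}$ is a $B$-invariant vector in $L^2(\Theta\backslash L)$. By Theorem \ref{thm:Mautner}, it agrees almost everywhere with a function on $L/J$, where $J$ is the closed normal subgroup generated by $B$.

The left translations that preserve $\Omega'$ up to a null set form a closed subgroup of $L$, and this subgroup contains both $\Theta$ and $J$. It therefore contains $(\Delta\cap\Omega)B=\Delta B\cap\Omega$, which is dense in $\Omega$. Since $L$ is connected, the subgroup is $L$. Thus $\Omega'$ has full measure, and \eqref{eq:disjoint} gives $\Theta=\Delta$.
\end{proof}

The following result does not require $\Gamma$ to be non-lacunary.

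\begin{theorem}\label{thm:G1}
Let $\Gamma\subset\GL_d(\ZZ)$ be a generalised polynomial subgroup with connected Zariski closure $\bG$. Then $\Gamma$ contains $\bG^1(q)$ for some $q$.
\end{theorem}
\begin{proof}
We may assume that $\Gamma\subset\bG(3)$. Let $\gamma\in\Gamma$, and apply Proposition \ref{prop:open} with $E=\Sigma=\Gamma$ and $B=B_\gamma$. As $\Gamma$ is a group, we obtain $\pi(\Omega\cap\bH(\ZZ))\subset\Gamma$. The group $\tilde B$ is connected and unipotent. Let $\bL\subset\bH$, $L$ and $\Delta$ be associated with it as in Theorem \ref{thm:Ratner}. Then $\pi(\bL)=\bL_\gamma$, and Lemma \ref{lem:generate} gives
\begin{equation}\label{eq:Delta}
 \pi(\Delta)\subset\Gamma.
\end{equation}
In particular, $\Gamma$ contains a subgroup of finite index in $\bL_\gamma(\ZZ)$.

Regular semisimple elements form a nonempty Zariski open subset of $\bG/\bR$, so we may choose $\gamma$ as in Lemma \ref{lem:Bgamma}(\textit{iii}). The map $\bL\to\bL_\gamma$ has unipotent kernel. By (A3), it has a homomorphic section $\bS\to\bL$ over $\QQ$. For suitable $q$, this section maps $\bS(q)$ into $\Delta$, by (A1) and Lemma \ref{lem:component}. Thus $\bS(q)\subset\Gamma$ by \eqref{eq:Delta}.

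Next, let $\bR_0$ be the Zariski closure of $\Gamma\cap\bR$, which is normal in $\bG$. Arithmetic subgroups of unipotent groups are Zariski dense, so
\begin{equation}\label{eq:R0}
 \bL_\gamma\cap\bR\subset\bR_0\quad\text{for all }\gamma\in\Gamma.
\end{equation}
By Lemma \ref{lem:Bgamma}(\textit{ii}), every element of $\Gamma$ acts unipotently on the Lie algebra of $\bR/\bR_0$. The same then holds for every element of $\bG$. So the reductive group $\bS\bT$ acts trivially, and
\[
 \bG/\bR_0=(\bR/\bR_0)\times\bS\bT.
\]
If $\bR_0\neq\bR$, then by Zariski density some $\gamma\in\Gamma$ has nontrivial first component and semisimple second component. Then $\gamma_u\in\bR\setminus\bR_0$, while $\gamma_u\in\bL_\gamma$. This contradicts \eqref{eq:R0}.

Hence $\Gamma\cap\bR$ is Zariski dense in the unipotent group $\bR$, and so has finite index in $\bR(\ZZ)$. By (A2), we may choose $q$ so that $\Gamma$ contains both $\bR(q)$ and $\bS(q)$. Applying (A1) to the projection $\bG^1\to\bS$, we find $q'$ with $\bG^1(q')\subset\bR(q)\bS(q)$.
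\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
We may assume that $\bG$ is connected and $\Sigma\subset\bG(3)$. Choose a regular semisimple $\gamma\in\Sigma$, so that $\bL_\gamma=\bG$. Apply Proposition \ref{prop:open} to the set of matrices $g$ with $gv\in E$, with $B=B_\gamma$. Let $L$ and $\Delta$ be associated with $\tilde B$ as in Theorem \ref{thm:Ratner}.

For $a\in\Omega\cap\Delta$, the line through $\sigma_0\pi(a)\eta$ lies in the closure of the image of $E$. This line does not change when $a$ is multiplied on the right by an element of $\tilde B$. Since $(\Omega\cap\Delta)\tilde B$ is dense in $\Omega\cap L$, the same conclusion holds for all $a\in\Omega\cap L$. Finally, $\pi(\Omega\cap L)$ is open in $\bG(\RR)$.
\end{proof}

\section{Groups of units}\label{sec:tori}

In this section, $\Gamma\subset\bT(\ZZ)$ is a Zariski dense subgroup of a torus $\bT$. Let $A$ be the identity component of the group of real points of the maximal $\RR$-split subtorus. The quotient $\bT(\RR)/A$ is compact. Every nontrivial character has infinite image on the finitely generated abelian group $\Gamma$. Hence, given finitely many nontrivial characters, some $\gamma\in\Gamma$ is mapped to a root of unity by none of them.

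\begin{lemma}\label{lem:A}
The group $A$ is attracting for $\Gamma$.
\end{lemma}
\begin{proof}
A real representation of $\bT$ is a direct sum of spaces $W_\psi$, indexed by the distinct absolute values $\psi=|\chi|$ of its weights. An element $t\in\bT(\RR)$ acts on $W_\psi$ as $\psi(t)$ times an isometry, and $A$ acts by positive scalars. For $\psi\neq\psi'$, the function $(\psi/\psi')^2$ is a nontrivial character. So any subgroup of finite index in $\Gamma$ contains an element $\gamma$ at which the finitely many relevant $\psi$ take distinct values. A subsequence of $(\gamma^n)$ has the required property.
\end{proof}

We use Wang's extension of Berend's theorem \cite{Ber} to non-hyperbolic actions. It is the case $S=\emptyset$ of the main theorem of \cite{Wan}.

\begin{theorem}[\cite{Wan}]\label{thm:Wang}
Let $G\subset\GL_n(\ZZ)$ be free abelian of rank at least $2$. Suppose that $G$ has an element all of whose nonzero powers act irreducibly on $\QQ^n$. If the $G$-orbit of $v\in\RR^n$ is not dense modulo $\ZZ^n$, then $v=v_1+v_2$, where $v_1\in\QQ^n$ and $Gv_2$ is bounded.
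\end{theorem}

\begin{proposition}\label{prop:tori}
Suppose that $\Gamma$ is non-lacunary, and let $E\subset\bT(\ZZ)$ be a generalised polynomial set containing $\Gamma$. Then $E$ is not contained in a finite union of cosets of subgroups of infinite index in $\bT(\ZZ)$. In particular, if $\Gamma$ is generalised polynomial, then it has finite index.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:open} with $\Sigma=\Gamma$ and $B=A$. We first show that $\bM$ is trivial.

Suppose that it is not. Write $\bH=\bM\rtimes\bT$, and let $V$ be a nonzero $\QQ$-irreducible quotient of the representation $\bM/[\bM,\bM]$ of $\bT$. Then $\bH$ acts transitively on $V$ by affine maps, and the linear part of $a$ is $\pi(a)$. The maps given by $\bH(\ZZ)$ have bounded denominators, so they preserve a lattice $V_\ZZ\subset V(\QQ)$. They induce the linear action of $\Gamma'=\Gamma\cap\pi(\bH(\ZZ))$ on $V(\RR)/V_\ZZ$.

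The stabiliser of $z$ in $\bH$ meets $\bM$ trivially. It is therefore diagonalisable, and so it fixes a point $v\in V(\RR)$. Orbits of real algebraic groups are locally closed, so the map $az\mapsto av$ on $\bH(\RR)z$ is continuous. Thus, for every neighbourhood $U'$ of $v$ and all small enough neighbourhoods $U$ of $z$, we have
\begin{equation}\label{eq:ret}
 \Ret(z,U)\,v\subset U'.
\end{equation}
The sets $\pi(\Ret(z,U))$ are syndetic in $\Gamma'$. So $v$ is uniformly recurrent modulo $V_\ZZ$, and its orbit closure is minimal. The whole torus $V(\RR)/V_\ZZ$ is not minimal, since it has a fixed point. Hence the orbit of $v$ is not dense.

We claim that $v=v_1+v_2$, with $v_1\in V(\QQ)$ and $\Gamma'v_2$ bounded. If $\bT$ acts trivially on $V$, take $v_1=0$. Otherwise, the weights of $V$ are the distinct Galois conjugates of a nontrivial character $\chi$. As $\Gamma$ is non-lacunary, the image of $\Gamma'$ in $\GL(V)$ has rank at least $2$. Choose $\gamma\in\Gamma'$ at which no quotient of two distinct weights is a root of unity. Then all nonzero powers of $\gamma$ act irreducibly on $V(\QQ)$. The claim follows from Theorem \ref{thm:Wang}, applied to a torsion-free subgroup of finite index in the image of $\Gamma'$.

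Take $U'$ bounded in \eqref{eq:ret}. For $a\in\Ret(z,U)$, the points $av_1=av-\pi(a)v_2$ are bounded, and they are rational with bounded denominators. So there are only finitely many of them. This is impossible, since $\Ret(z,U)$ is Zariski dense in $\bH$ and $\bH$ is transitive on $V$.

Thus $\pi\colon\bH\to\bT$ is an isomorphism. The set $\pi(\Omega)$ is an $A$-invariant neighbourhood of the identity, and $\bT(\RR)/A$ is compact. It follows that finitely many translates of $P=\pi(\Omega\cap\bH(\ZZ))$ cover $\bT(\ZZ)$. If $r$ is the rank of $\bT(\ZZ)$, then $P$ has $\gg R^r$ elements in a ball of large radius $R$ for a word metric. By Proposition \ref{prop:open}(\textit{ii}), every finite subset of $P$ has a translate inside $E$. But a finite union of cosets of infinite index has $O(R^{r-1})$ elements in any ball of radius $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
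Let $n=[K:\QQ]$, and let $\bT$ be the torus of elements of norm $1$. Under either hypothesis, its rational character space $\QQ^n/\QQ(1,\ldots,1)$ is an irreducible Galois module; for prime $n$ this holds because the Galois group contains an $n$-cycle. Hence every infinite subgroup of $\bT(\ZZ)$ is Zariski dense, and every nontrivial character has finite kernel on $\bT(\ZZ)$. So $\Gamma\cap\bT$ is Zariski dense and non-lacunary, and the first claim follows from Proposition \ref{prop:tori}.

For the second claim we use Laurent's theorem \cite{Lau}: a subvariety of $(\CC^*)^m$ meets a finitely generated subgroup in a finite union of cosets of subgroups. Thus
\[
 \{(u,\gamma)\in\bT(\ZZ)\times\Gamma\mid\Tr_{K/\QQ}(\xi u)=\Tr_{K/\QQ}(\xi\gamma)\}
\]
is a finite union of cosets $(u_0,\gamma_0)C$. For each of them, the function $u\mapsto\Tr_{K/\QQ}(\xi u_0u)$ is constant on the group $\{u\mid(u,1)\in C\}$. It is not constant on $\bT$, by linear independence of characters, so this group is finite. Hence the rank of $C$ is at most that of $\Gamma$.

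It follows that $E=\{u\in\bT(\ZZ)\mid\Tr_{K/\QQ}(\xi u)\in\Tr_{K/\QQ}(\xi\Gamma)\}$ is a finite union of cosets of infinite index. It contains $\Gamma\cap\bT$, so by Proposition \ref{prop:tori} it is not generalised polynomial. Then neither is $\Tr_{K/\QQ}(\xi\Gamma)$.
\end{proof}

\section{Generalised polynomial groups}\label{sec:groups}

We now combine the last two sections.

\begin{lemma}\label{lem:toT}
Let $\Gamma$ be a generalised polynomial group with connected Zariski closure $\bG=\bG^1\bT$, and let $p\colon\bG\to\bG/\bG^1$ be the quotient map.
\begin{enumerate}
\item The group $p(\Gamma\cap\bT)$ has finite index in $p(\Gamma)$. In particular, $\Gamma\cap\bT$ is Zariski dense in $\bT$.
\item If $\Gamma\cap\bT$ has finite index in $\bT(\ZZ)$, then $\Gamma$ is a congruence group.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:G1}, we have $\bG^1(q)\subset\Gamma$ for some $q$. By (A1) and (A2), there is a multiple $q'$ of $q$ with $p(\bG(q'))\subset p(\bT(q))$. Hence
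\[
 \bG(q')\subset\bG^1(q)\bT(q).
\]
If an element of $\Gamma\cap\bG(q')$ is factored in this way, then both factors lie in $\Gamma$. This proves (\textit{i}). In (\textit{ii}), by (A2) we may choose $q$ so that also $\bT(q)\subset\Gamma$. Then $\bG(q')\subset\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that congruence groups are generalised polynomial. Conversely, let $\Gamma$ be generalised polynomial and non-lacunary. We may assume that $\bG$ is connected. The group $\Gamma\cap\bT$ is generalised polynomial. Some power of each character of $\bT$ extends to $\bG$, so by Lemma \ref{lem:toT}(\textit{i}) this group is Zariski dense in $\bT$ and non-lacunary. It has finite index in $\bT(\ZZ)$ by Proposition \ref{prop:tori}, and Lemma \ref{lem:toT}(\textit{ii}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Assume (\textit{i}), and let $\beta$ be as in (\textit{ii}). Inversion is a polynomial map on $\GL_d(\ZZ)$, so $\langle\beta\rangle$ is generalised polynomial. It is then a congruence group, and hence $r(\beta)=1$.

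Now assume (\textit{ii}). By Lemma \ref{lem:toT}, it suffices to show that a Zariski dense generalised polynomial subgroup $\Gamma$ of a torus $\bT$ has finite index in $\bT(\ZZ)$.

{\it Case I:} ($\Gamma$ has rank $1$). Let $\gamma\in\Gamma$ have infinite order, and let $F$ be the splitting field of $\bT$. The map $\chi\mapsto\chi(\gamma)$ embeds the character group of $\bT$ into $\cO_F^*$ as a Galois module. By Minkowski's theorem on units, $\cO_F^*\otimes\QQ$ is a cyclic module. Its submodules are direct summands, so they are cyclic too. Hence there is a character $\chi$ whose conjugates generate a subgroup of finite index in the character group.

Put $\beta=\chi(\gamma)$. The character $\chi$ is defined over $\QQ(\beta)$, and it gives a $\QQ$-isogeny from $\bT$ onto the Zariski closure $\bT_\beta$ of $\langle\beta\rangle$. Choose a $\QQ$-isogeny $\psi\colon\bT_\beta\to\bT$ such that $\psi(\beta)$ is a power of $\gamma$. The group $\{u\in\bT_\beta(\ZZ)\mid\psi(u)\in\Gamma\}$ is generalised polynomial, has rank $1$, and contains $\beta$. By (A2), its intersection with some $\bT_\beta(q)$ is a subgroup of finite index in $\langle\beta\rangle$. Hence $\langle\beta\rangle$ is generalised polynomial.

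Choose an embedding $\sigma$ with $|\sigma(\beta)|>1$. The condition $\lfloor|\sigma(u)|^2\rfloor\neq0$ selects the nonnegative powers of $\beta$ from $\langle\beta\rangle$, so these form a generalised polynomial set. By (\textit{ii}), $\bT_\beta(\ZZ)$ has rank $1$. So does $\bT(\ZZ)$, and thus $\Gamma$ has finite index.

{\it Case II:} ($\Gamma$ is arbitrary). We use induction on $\dim\bT$. By Proposition \ref{prop:tori}, we may assume that $\chi(\Gamma)$ has rank $1$ for some character $\chi$. Let $\bT_1$ be the identity component of the Zariski closure of $\Gamma\cap\ker\chi$. It is a proper $\QQ$-subtorus, and $\Gamma/(\Gamma\cap\bT_1)$ has rank $1$. By induction, $\Gamma\cap\bT_1$ has finite index in $\bT_1(\ZZ)$.

Choose a $\QQ$-subtorus $\bT_2$ such that $\bT_1\times\bT_2\to\bT$ is an isogeny. The group $\bT_1(\ZZ)\bT_2(\ZZ)$ has finite index in $\bT(\ZZ)$, and therefore $(\Gamma\cap\bT_1)(\Gamma\cap\bT_2)$ has finite index in $\Gamma$. So $\Gamma\cap\bT_2$ has rank $1$ and is Zariski dense in $\bT_2$. By Case I, it has finite index in $\bT_2(\ZZ)$. Hence $\Gamma$ has finite index in $\bT(\ZZ)$.
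\end{proof}

\begin{remark}\label{rem:small}
By Lemma \ref{lem:toT}, a generalised polynomial group is also a congruence group whenever $\bT(\ZZ)$ has rank at most $1$. This covers all subgroups of $\GL_2(\ZZ)$. In $\GL_3$, the rank can exceed $1$ only if $\bT$ is the norm one torus of a totally real cubic field. Such a torus acts irreducibly on $\QQ^3$, which forces $\bG^\circ=\bT$. So the only subgroups of $\GL_3(\ZZ)$ left undecided are those in which a totally real cubic unit generates a subgroup of finite index.
\end{remark}

\end{document}
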